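\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of concentration inequalities for Stochastic Differential Equations with additive fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Varvenne's concentration inequalities for a contractive SDE with additive fractional noise. It covers every Hurst parameter $H\in(0,1)$, and it treats functionals of the path and functionals of discrete observations at once. The ingredients are Gronwall's lemma, the sign of the correlation between fractional increments, and Gaussian concentration in finite dimension. The constants are explicit and depend neither on $H$ nor on the dimension.
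\end{abstract}

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and let $Y$ solve the Stochastic Differential Equation (SDE)
\begin{equation}\label{eq:sde}
Y_t=x+\int_0^t b(Y_s)\,\dd s+\sigma B_t,\qquad t\geqslant0,
\end{equation}
with a Lipschitz and contractive drift $b$. The question studied here is how far a Lipschitz functional of $Y$ can deviate from its mean when the time horizon is large. For a random element $X$ of a metric space, such deviations are controlled by bounds of the form
\begin{equation}\label{eq:T1}
\E\big[\exp\big(\lambda(F(X)-\E[F(X)])\big)\big]\leqslant\exp\big(\tfrac12C\lambda^2\|F\|^2_{\Lip}\big),
\end{equation}
valid for all Lipschitz $F$ and all real $\lambda$. By a theorem of Bobkov and G\"otze \cite{BG}, this amounts to the transportation inequality $T_1(C)$ for the law of $X$. The difficulty is to find how $C$ grows with the horizon.

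For Brownian noise, long-time bounds were obtained by Djellout, Guillin and Wu \cite{DGW}. For $H>1/2$, Saussereau \cite{Sau} used a Girsanov coupling to prove a quadratic transportation inequality, which gives $C$ of order $T^{2H}$ for the $L^1$ metric on paths over $[0,T]$. Riedel \cite{Rie} treated general Gaussian noises by viewing the solution as a Lipschitz image of the noise, but did not obtain long-time concentration. The full range $H\in(0,1)$ is due to Varvenne \cite{Var}. She showed that, for the $L^1$ metrics, $C$ is at most of order $T^{2H\vee1}$ for the path and $n^{2H\vee1}$ for $n$ equally spaced observations. Her proof expands $F(X)$ in martingale increments. It then estimates their conditional moments through the Volterra kernel of the fBm and H\"older norms of auxiliary Gaussian processes. Bertin, Klutchnikoff, Panloup and Varvenne \cite{BKPV} carried the martingale method over to the stationary solution, using the Mandelbrot--Van Ness kernel.

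We prove the results of \cite{Var} without martingales, kernels or fractional calculus. The point is to measure a noise path $w$ on $[0,N]$ by
$$[w]_N=\sum_{k=1}^N\max_{t\in[k-1,k]}|w_t-w_{k-1}|.$$
For this norm, the solution depends on the noise in a Lipschitz way, with a constant that does not grow with $N$. Moreover, the linear forms which compute this norm are sums of increments over $N$ non-overlapping intervals. For the fBm, such a sum has variance at most $2N^{2H\vee1}$, because the correlations between distinct increments all have the same sign. Gaussian concentration then gives the theorem.

Several of these ideas are borrowed. Transferring a Gaussian inequality through a Lipschitz solution map is the approach of \cite[Proposition 5.4]{DGW} and \cite{Rie}. Unit time intervals and a Gronwall estimate similar to ours are already used in \cite{Var}. Bounding sums of increments by duality with the covariance, and exploiting negative correlations when $H<1/2$, come from the work of Friz and Victoir \cite{FV} and of Friz, Gess, Gulisashvili and Riedel \cite{FGGR} on the variation of Cameron--Martin paths. What we add is the choice of the norm $[\,\cdot\,]_N$, which makes these tools yield the long-time rates. We do not know of an earlier proof along these lines.

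Section \ref{sec:results} contains the statements and Section \ref{sec:sketch} the plan of the proof. The deterministic step is in Section \ref{sec:det} and the probabilistic one in Section \ref{sec:moments}.

\section{Setting and main results}\label{sec:results}

\subsection{Notations}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm, $|\sigma|$ for the operator norm of a matrix $\sigma$, and $\|F\|_{\Lip}$ for the best Lipschitz constant of a function $F$. The spaces $(\R^d)^n$ and $\mathcal C([0,T],\R^d)$ carry the $L^1$ metrics
$$d_n(y,\bar y)=\sum_{k=1}^n|y_k-\bar y_k|\qquad\text{and}\qquad d_T(y,\bar y)=\int_0^T|y_t-\bar y_t|\,\dd t.$$
For $N\in\N^*$ and $y,w\in\mathcal C([0,N],\R^d)$, we set
$$\|y\|_N=\sum_{k=1}^N\max_{t\in[k-1,k]}|y_t|\qquad\text{and}\qquad[w]_N=\sum_{k=1}^N\max_{t\in[k-1,k]}|w_t-w_{k-1}|.$$

\subsection{Assumptions and general result}

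The coordinates of $B$ are independent copies of a continuous centered Gaussian process $\beta$ with $\beta_0=0$ and $\E[(\beta_t-\beta_s)^2]=|t-s|^{2H}$. In \eqref{eq:sde}, $x\in\R^d$ is deterministic and $\sigma$ is a $d\times d$ matrix, which we take nonzero to avoid a trivial case. The assumption on the drift is that of \cite{Var}.

\begin{hypothesis}\label{hyp}
There are $\alpha,L>0$ such that $b:\R^d\to\R^d$ satisfies, for all $y,\bar y\in\R^d$,
$$\langle b(y)-b(\bar y),y-\bar y\rangle\leqslant-\alpha|y-\bar y|^2\qquad\text{and}\qquad|b(y)-b(\bar y)|\leqslant L|y-\bar y|.$$
\end{hypothesis}

This hypothesis is in force throughout. Given $\Delta>0$, put $t_k=k\Delta$ and
\begin{equation}\label{eq:constants}
K=\frac{2|\sigma|(1+L/\alpha)}{1-e^{-\alpha/2}},\qquad C_\Delta=K^2\lceil1/\Delta\rceil^2\lceil\Delta\rceil^2,\qquad\tilde C=4K^2.
\end{equation}
For Lipschitz functions $F:((\R^d)^n,d_n)\to\R$ and $\tilde F:(\mathcal C([0,T],\R^d),d_T)\to\R$, we write
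$$F_Y=F(Y_{t_1},\dots,Y_{t_n})\qquad\text{and}\qquad\tilde F_Y=\tilde F\big((Y_t)_{t\in[0,T]}\big).$$

\begin{propo}\label{prop:exp}
Let $H\in(0,1)$, $\Delta>0$, $n\in\N^*$ and $T\geqslant1$. For all such $F,\tilde F$, the variables $F_Y,\tilde F_Y$ are integrable and, for all $\lambda\in\R$,
\begin{itemize}
\item[(i)] $\E\big[\exp\big(\lambda(F_Y-\E[F_Y])\big)\big]\leqslant\exp\big(C_\Delta\|F\|_{\Lip}^2\lambda^2n^{2H\vee1}\big)$,
\item[(ii)] $\E\big[\exp\big(\lambda(\tilde F_Y-\E[\tilde F_Y])\big)\big]\leqslant\exp\big(\tilde C\|\tilde F\|_{\Lip}^2\lambda^2T^{2H\vee1}\big)$.
\end{itemize}
\end{propo}

The main theorem of \cite{Var} follows, with the constants \eqref{eq:constants}.

\begin{thm}\label{thm:main}
Let $H\in(0,1)$, $\Delta>0$, $n\in\N^*$ and $T\geqslant1$. For all non-constant Lipschitz functions $F,\tilde F$ as above and all $r\geqslant0$,
\begin{itemize}
\item[(i)] $\displaystyle\PP\big(F_Y-\E[F_Y]>r\big)\leqslant\exp\Big(-\frac{r^2}{4C_\Delta\|F\|_{\Lip}^2n^{2H\vee1}}\Big)$,
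\item[(ii)] $\displaystyle\PP\big(\tilde F_Y-\E[\tilde F_Y]>r\big)\leqslant\exp\Big(-\frac{r^2}{4\tilde C\|\tilde F\|_{\Lip}^2T^{2H\vee1}}\Big)$.
\end{itemize}
\end{thm}

\begin{proof}
If $\E[e^{\lambda Z}]\leqslant e^{V\lambda^2}$ for all $\lambda\geqslant0$, then $\PP(Z>r)\leqslant e^{V\lambda^2-\lambda r}$. Choose $\lambda=r/(2V)$, with $V$ given by Proposition \ref{prop:exp}.
\end{proof}

\begin{rem}
The constants of \cite{Var} also depend on $\alpha$ and $L$, although the notation there does not display it. Ours do not depend on $H$, $d$ or $x$.
\end{rem}

\subsection{Long time concentration for occupation measures}

\begin{thm}
Let $H\in(0,1)$, $\Delta>0$, $n\in\N^*$ and $T\geqslant1$. For every non-constant Lipschitz function $f:\R^d\to\R$ and all $r\geqslant0$,
\begin{itemize}
\item[(i)] $\displaystyle\PP\Big(\frac1n\sum_{k=1}^n\big(f(Y_{t_k})-\E[f(Y_{t_k})]\big)>r\Big)\leqslant\exp\Big(-\frac{r^2n^{2-(2H\vee1)}}{4C_\Delta\|f\|_{\Lip}^2}\Big)$,
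\item[(ii)] $\displaystyle\PP\Big(\frac1T\int_0^T\big(f(Y_t)-\E[f(Y_t)]\big)\dd t>r\Big)\leqslant\exp\Big(-\frac{r^2T^{2-(2H\vee1)}}{4\tilde C\|f\|_{\Lip}^2}\Big)$.
\end{itemize}
\end{thm}

\begin{proof}
The two averages of $f$ have Lipschitz constants at most $\|f\|_{\Lip}/n$ for $d_n$ and $\|f\|_{\Lip}/T$ for $d_T$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Sketch of proof}\label{sec:sketch}

Both parts of Proposition \ref{prop:exp} are consequences of one statement, for the stronger norm $\|\cdot\|_N$.

\begin{propo}\label{prop:block}
Let $N\in\N^*$, let $G:(\mathcal C([0,N],\R^d),\|\cdot\|_N)\to\R$ be Lipschitz, and set $G_Y=G((Y_t)_{t\in[0,N]})$. Then $G_Y$ is integrable and, for all $\lambda\in\R$,
$$\E\big[\exp\big(\lambda(G_Y-\E[G_Y])\big)\big]\leqslant\exp\big(K^2\|G\|_{\Lip}^2\lambda^2N^{2H\vee1}\big).$$
\end{propo}

Lemma \ref{lem:det} shows that $G_Y$ is a Lipschitz function of $B$ for $[\,\cdot\,]_N$. Lemma \ref{lem:var} bounds the variance of sums of increments of $B$. Together they show that, once $B$ is replaced by a polygonal interpolation, $G_Y$ becomes a Lipschitz function of a standard Gaussian vector, with a constant independent of the mesh. We then use the classical Gaussian concentration inequality.

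\begin{lem}[{\cite[Theorem 5.5]{BLM}}]\label{lem:gauss}
Let $\xi$ be a standard Gaussian vector in $\R^p$ and let $\varphi:\R^p\to\R$ be Lipschitz for the Euclidean norm. For all $\lambda\in\R$,
$$\E\big[\exp\big(\lambda(\varphi(\xi)-\E[\varphi(\xi)])\big)\big]\leqslant\exp\big(\tfrac12\lambda^2\|\varphi\|_{\Lip}^2\big).$$
\end{lem}

To refine the mesh, we also need the standard fact that $\max_{t\leqslant N}|B_t|$ is integrable, as is the maximum of any continuous Gaussian process on a compact interval (Fernique's theorem, see \cite[Section 2.8]{Bog}).

\section{Control of the solution map}\label{sec:det}

Since $b$ is Lipschitz, for each $w\in\mathcal C([0,N],\R^d)$ the equation $y_t=x+\int_0^tb(y_s)\,\dd s+\sigma w_t$ has a unique continuous solution $y=\Phi(w)$. In particular, $Y=\Phi(B)$ on $[0,N]$.

\begin{lem}\label{lem:det}
For all $w,\bar w\in\mathcal C([0,N],\R^d)$ vanishing at $0$,
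$$\|\Phi(w)-\Phi(\bar w)\|_N\leqslant K\,[w-\bar w]_N.$$
\end{lem}

\begin{proof}
Put $y=\Phi(w)$, $\bar y=\Phi(\bar w)$, $z=y-\bar y$ and $h=\sigma(w-\bar w)$. Fix $k\in\{1,\dots,N\}$ and let $\omega_k=\max_{t\in[k-1,k]}|h_t-h_{k-1}|$. On $[k-1,k]$, the path
$$v_t:=z_t-(h_t-h_{k-1})=z_{k-1}+\int_{k-1}^t\big(b(y_s)-b(\bar y_s)\big)\dd s$$
is of class $\mathcal C^1$, and $|y_t-(\bar y_t+v_t)|=|z_t-v_t|\leqslant\omega_k$. By Hypothesis \ref{hyp},
\begin{align*}
\frac{\dd}{\dd t}|v_t|^2&=2\langle v_t,b(\bar y_t+v_t)-b(\bar y_t)\rangle+2\langle v_t,b(y_t)-b(\bar y_t+v_t)\rangle\\
&\leqslant-2\alpha|v_t|^2+2L\omega_k|v_t|\leqslant-\alpha|v_t|^2+L^2\omega_k^2/\alpha.
\end{align*}
Gronwall's lemma gives $|v_t|^2\leqslant e^{-\alpha(t-k+1)}|z_{k-1}|^2+(L\omega_k/\alpha)^2$, and hence
\begin{equation}\label{eq:block}
|z_t|\leqslant e^{-\alpha(t-k+1)/2}|z_{k-1}|+(1+L/\alpha)\,\omega_k,\qquad t\in[k-1,k].
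\end{equation}
Let $S=\sum_{k=1}^N|z_k|$ and $R=(1+L/\alpha)\sum_{k=1}^N\omega_k$, and recall that $z_0=0$. Taking $t=k$ in \eqref{eq:block} and summing over $k$, we get $S\leqslant e^{-\alpha/2}S+R$. Taking instead the maximum over $t$ before summing, we get
$$\|z\|_N\leqslant S+R\leqslant\frac{2R}{1-e^{-\alpha/2}}\leqslant K\,[w-\bar w]_N.\qedhere$$
\end{proof}

\section{Exponential moments}\label{sec:moments}

\subsection{Variance of sums of increments}

\begin{lem}\label{lem:var}
For $k=1,\dots,N$, let $s_k\in[k-1,k]$ and let $e_k\in\R^d$ be a unit vector. Then
$$\E\Big[\Big(\sum_{k=1}^N\langle e_k,B_{s_k}-B_{k-1}\rangle\Big)^2\Big]\leqslant2N^{2H\vee1}.$$
\end{lem}

\begin{proof}
Let $\gamma_{jk}=\E[(\beta_{s_j}-\beta_{j-1})(\beta_{s_k}-\beta_{k-1})]$. The left-hand side equals $\sum_{j,k}\langle e_j,e_k\rangle\gamma_{jk}$, so it is at most $\sum_{j,k}|\gamma_{jk}|$. For $0\leqslant s\leqslant s'\leqslant t\leqslant t'$,
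$$2\,\E[(\beta_{s'}-\beta_s)(\beta_{t'}-\beta_t)]=\big[(t'-s)^{2H}-(t-s)^{2H}\big]-\big[(t'-s')^{2H}-(t-s')^{2H}\big].$$
The two brackets are increments of $u\mapsto u^{2H}$ over intervals of the same length, the first interval being shifted to the right. This covariance is therefore nonpositive if $H\leqslant1/2$, by concavity, and nonnegative if $H\geqslant1/2$, by convexity.

\smallskip
$\rhd$ If $H\leqslant1/2$, then $\gamma_{jk}\leqslant0$ for $j\neq k$. Since $\gamma_{kk}\leqslant1$ and $\sum_{j,k}\gamma_{jk}$ is a variance,
$$\sum_{j,k}|\gamma_{jk}|=2\sum_k\gamma_{kk}-\sum_{j,k}\gamma_{jk}\leqslant2N.$$

$\rhd$ If $H\geqslant1/2$, write $\beta_N$ as the sum of the increments along $0\leqslant s_1\leqslant1\leqslant\dots\leqslant s_N\leqslant N$ and expand $\E[\beta_N^2]$. All the terms are nonnegative and the $\gamma_{jk}$ are among them, so
$$\sum_{j,k}|\gamma_{jk}|\leqslant\E[\beta_N^2]=N^{2H}.\qedhere$$
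\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}

We may assume $\|G\|_{\Lip}=1$. By Lemma \ref{lem:det}, $\Psi=G\circ\Phi$ is $K$-Lipschitz for $[\,\cdot\,]_N$ on paths vanishing at $0$, and $G_Y=\Psi(B)$.

For $m\in\N^*$, let $P_m$ be the space of paths on $[0,N]$ which vanish at $0$ and are affine between consecutive points of the grid $\frac1m\mathbb Z$. Let $B^m\in P_m$ agree with $B$ on the grid. It is a centered Gaussian vector in a finite-dimensional space. So it has the law of $A\xi$, where $\xi$ is a standard Gaussian vector in some $\R^p$ and $A:\R^p\to P_m$ is linear.

Fix $u\in\R^p$. Since $Au$ is piecewise affine, each maximum in $[Au]_N$ is attained at a grid point $s_k\in[k-1,k]$. Hence, for suitable unit vectors $e_k$,
$$[Au]_N=\ell(Au),\qquad\text{where}\quad\ell(w)=\sum_{k=1}^N\langle e_k,w_{s_k}-w_{k-1}\rangle.$$
Write the linear form $\ell\circ A$ as $\langle a,\cdot\rangle$, with $a\in\R^p$. As $\ell$ involves only grid points, Lemma \ref{lem:var} gives
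$$|a|^2=\E[\ell(A\xi)^2]=\E[\ell(B)^2]\leqslant2N^{2H\vee1}.$$
Thus $[Au]_N=\langle a,u\rangle\leqslant\sqrt{2N^{2H\vee1}}\,|u|$ for every $u\in\R^p$. It follows that $\Psi\circ A$ is $K\sqrt{2N^{2H\vee1}}$-Lipschitz, and Lemma \ref{lem:gauss} yields
\begin{equation}\label{eq:m}
\E\big[\exp\big(\lambda(\Psi(B^m)-\E[\Psi(B^m)])\big)\big]\leqslant\exp\big(K^2\lambda^2N^{2H\vee1}\big).
\end{equation}

As $m\to\infty$, $B^m\to B$ uniformly on $[0,N]$. Moreover $[B^m]_N\leqslant[B]_N\leqslant2N\max_{t\leqslant N}|B_t|$, which is integrable. So $\Psi(B^m)\to\Psi(B)$ almost surely and, by dominated convergence, in $L^1$. Applying Fatou's lemma to \eqref{eq:m} ends the proof.\qed

\subsection{Proof of Proposition \ref{prop:exp}}

$(i)$ Take $N=\lceil n\Delta\rceil\leqslant n\lceil\Delta\rceil$ and $G(y)=F(y_{t_1},\dots,y_{t_n})$. Each interval $(k-1,k]$ contains at most $\lceil1/\Delta\rceil$ observation times, so $\|G\|_{\Lip}\leqslant\lceil1/\Delta\rceil\,\|F\|_{\Lip}$. Apply Proposition \ref{prop:block} and use $N^{2H\vee1}\leqslant\lceil\Delta\rceil^2n^{2H\vee1}$.

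\smallskip
\noindent$(ii)$ Take $N=\lceil T\rceil\leqslant2T$ and $G(y)=\tilde F(y|_{[0,T]})$. Since $d_T(y,\bar y)\leqslant\|y-\bar y\|_N$, we have $\|G\|_{\Lip}\leqslant\|\tilde F\|_{\Lip}$. Apply Proposition \ref{prop:block} and use $N^{2H\vee1}\leqslant4T^{2H\vee1}$.\qed

\begin{rem}
Outside Lemma \ref{lem:var}, we only used that $B$ is a continuous centered Gaussian process starting from $0$. This recovers the extension, noted in \cite{Var}, to the Liouville process $\tilde B_t=\int_0^t(t-s)^{H-1/2}\dd W_s$, where $W$ is a Brownian motion. Indeed, by the Mandelbrot--Van Ness representation \cite{MVN}, a constant multiple of $B$ is the sum of $\tilde B$ and an independent centered Gaussian process. Lemma \ref{lem:var}, and hence all the results above, therefore hold for $\tilde B$ with constants multiplied by a factor depending only on $H$.
\end{rem}

\end{document}
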